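\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Maximal function fields of genus 10]{Maximal function fields of genus 10 over $\mathbb{F}_{p^2}$ that are not Hermitian subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hermitian function field, maximal function field, trigonal curve}
\subjclass[2020]{11G20, 14H05, 14H50}

\begin{abstract}
We prove that the equation $y^3=u(u^{10}+11u^5-1)$ defines a maximal function field of genus $10$ over $\F_{p^2}$ for every prime $p\equiv 11,14\pmod{15}$, and that for $p\neq 11$ it is not a subfield of the Hermitian function field. Hence such function fields exist for a set of primes of density at least $1/4$. The example of Beelen, Montanucci and Niemann has $p=11$ and genus $17$. We also determine the automorphism group.
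\end{abstract}

\maketitle

\section{Introduction}

A function field of genus $g$ with full constant field $\F_{q^2}$ has at most
$$q^2+1+2gq$$
rational places, by the Hasse--Weil bound. It is called maximal if $g>0$ and equality holds. The basic example is the Hermitian function field $H_q$, the function field of the plane curve $x_0^{q+1}+x_1^{q+1}+x_2^{q+1}=0$. Serre observed that its subfields of positive genus are maximal too, see \cite[Proposition 6]{Lachaud}.

Giulietti and Korchm\'aros \cite{GK} gave the first maximal function fields that are not subfields of $H_q$. In their examples $q$ is a cube, and in the recent families of \cite{MW1,HMW} it is again a proper prime power. The case of a prime $q=p$ stayed open much longer. Bartoli, Montanucci and Torres \cite{BMT} showed that an example with $g\ge2$ has at most $84(g-1)$ automorphisms. Beelen, Montanucci and Niemann \cite{BMN} then found the first example, of genus $17$ over $\F_{11^2}$. We extend their result from one prime to a quarter of all primes, with a smaller genus.

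\begin{theorem}\label{main}
Let $p>11$ be a prime with $p\equiv 11$ or $14\pmod{15}$. The function field $E=\F_{p^2}(u,y)$ defined by
$$y^3=u(u^{10}+11u^5-1)$$
is maximal of genus $10$. It is not isomorphic to a subfield of $H_p$, even after extending the constant field.
\end{theorem}

The first such primes are $29,41,59,71,89$ and $101$. Together with \cite{BMN}, this gives an example for every prime in the two residue classes. We do not settle the remaining primes, see Remark \ref{rem:open}.

In \cite{BMN}, point counting and the Riemann--Hurwitz formula leave only the index $3$ to be excluded. For $E$ they allow every index between roughly $p$ and $p^2/18$. For large $p$ this is also beyond the theorem of Ma and Wang \cite{MW2} that separable covers $\cH_q\to X$ of degree at most $q/3$, with $g(X)\ge 2$, are Galois. We prove instead a structure theorem, Theorem \ref{thm:structure}, for all separable subfields of $H_p$ given by a cube root of a binary form of degree $12$ without multiple factors.

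In Section 2 we prove that $E$ is maximal. Section 3 contains the structure theorem, and Section 4 applies it to $E$. Section 5 describes the automorphism group. Throughout, $p>5$ is a prime and $K$ is an algebraic closure of $\F_p$.

\section{Proof of maximality}

Put $f(u)=u(u^{10}+11u^5-1)$, and let $\cC$ be the nonsingular projective curve over $K$ given by $y^3=f(u)$. In characteristic zero this is the curve $\cC_{37}$ of Obus and Shaska \cite{OS}, who showed by Streit's criterion \cite{Streit} that its Jacobian has complex multiplication. We use the automorphisms in a similar way.

\begin{lemma}\label{lem:genus}
The curve $\cC$ has genus $10$.
\end{lemma}
\begin{proof}
The polynomial $f$ is separable of degree $11$, since $11^2+4=5^3$. So the Kummer extension $K(u,y)/K(u)$ has twelve branch points, and $2g-2=-6+24$.
\end{proof}

Let $\zeta\in K$ be a primitive fifth root of unity and $\phi=\zeta+\zeta^{-1}$. The branch points are the vertices of Klein's icosahedron \cite{Klein}. They are permuted by the transformations
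\begin{equation}\label{eq:klein}
u\mapsto \zeta u,\qquad u\mapsto \frac{\phi-u}{1+\phi u},
\end{equation}
which generate a group $A_5$. The elements of order $5$ fix two branch points. Those of order $2$ or $3$ fix two points that are not branch points.

Let $\tau$ generate the Galois group of $K(u,y)/K(u)$. An element of $A_5$ multiplies the binary form of degree $12$ belonging to $f$ by a constant. It therefore lifts to automorphisms of $\cC$ that commute with $\tau$. Since $A_5$ is perfect with Schur multiplier of order two, the lifts form a group
$$\Gamma=\langle\tau\rangle\times A_5.$$

\begin{lemma}\label{lem:Phi}
Let $p\equiv 11$ or $14\pmod{15}$. There is a morphism $\Phi:\cC\to\cC$ of degree $p$ that commutes with $A_5$, satisfies $\Phi\tau=\tau^{-1}\Phi$, and whose square is the $p^2$-Frobenius morphism.
\end{lemma}
\begin{proof}
We have $p\equiv\pm1\pmod 5$, so $\phi\in\F_p$. If $p\equiv1\pmod5$, let $\Phi$ be the $p$-Frobenius morphism. Otherwise compose that morphism with the involution $(u,y)\mapsto(-1/u,y/u^4)$, which is defined over $\F_p$. In both cases $\Phi^2$ is as claimed, and the map induced on the $u$-line commutes with \eqref{eq:klein}. So the rule $\Phi\sigma=\sigma'\Phi$ defines an automorphism $\sigma\mapsto\sigma'$ of $\Gamma$ that is trivial modulo $\langle\tau\rangle$. It preserves the commutator subgroup $A_5$, so it is the identity there. Finally $\tau'=\tau^{-1}$, because $p\equiv2\pmod 3$.
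\end{proof}

Let $V$ be the $2$-adic Tate module of the Jacobian of $\cC$, tensored with $\overline{\mathbb Q}_2$. As $\cC/\langle\tau\rangle$ is rational, $V=V_1\oplus V_2$ is the sum of the two eigenspaces of $\tau$ with eigenvalue different from $1$. The Weil pairing $\langle\ ,\ \rangle$ makes them dual to each other.

\begin{lemma}\label{lem:sym}
Every $A_5$-invariant bilinear form on $V_1$ is symmetric.
\end{lemma}
\begin{proof}
All irreducible representations of $A_5$ are orthogonal, so it suffices to show that $V_1$ is multiplicity free. For the same reason $V_1\cong V_2$. By the Lefschetz formula, the trace on $V_1$ of an element $\sigma\neq1$ of $A_5$ is thus $1-\frac12\#\mathrm{Fix}(\sigma)$.

An element of order $5$ has two fixed points and trace $0$. An involution acts on each of its two stable fibers as a power of $\tau$, hence trivially, and has trace $-2$. An element of order $3$ has trace $t\le1$. The trivial representation has multiplicity $(10-30+20t)/60\ge0$, so $t=1$. The character of $V_1$ therefore has norm $(100+15\cdot4+20)/60=3$, which rules out a multiple constituent.
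\end{proof}

\begin{theorem}\label{thm:max}
If $p\equiv 11$ or $14\pmod{15}$, then $E$ is maximal.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:Phi} we have $\Phi V_1=V_2$, and the form $\langle v,\Phi w\rangle$ on $V_1$ is $A_5$-invariant. Hence it is symmetric. For $v,w\in V_1$ we obtain
$$\langle \Phi v,\Phi^2w\rangle=p\langle v,\Phi w\rangle=p\langle w,\Phi v\rangle=-p\langle\Phi v,w\rangle.$$
So $\Phi^2=-p$ on $V_1$, and then on $V_2$. Therefore $E$ has $p^2+1+20p$ rational places.
\end{proof}

\section{Trigonal subfields of the Hermitian function field}

Put $n=p+1$, $x=(x_0,x_1,x_2)$, $X=(x_0^p,x_1^p,x_2^p)$ and $h=x\cdot X$. Let $\cH$ be the Hermitian curve $h=0$ over $K$. Its tangent line at $P$ cuts out the divisor $pP+\Fr(P)$, where $\Fr$ is the $p^2$-Frobenius morphism. For this and the other standard facts on $\cH$ we refer to \cite{HKT}.

In this section $F$ is any binary form of degree $12$ over $K$ without multiple factors, and $u,y\in K(\cH)$ satisfy
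\begin{equation}\label{eq:hyp}
y^3=F(u,1),\qquad du\neq0.
\end{equation}
So $K(u,y)$ has genus $10$ and $K(\cH)/K(u,y)$ is separable. We will show that $u$ factors through a projection from a point of the plane. The main work is to prove that a certain fraction $r$, which describes the different of $K(\cH)/K(u,y)$, is a polynomial.

A \emph{form} is a homogeneous element of $K[x_0,x_1,x_2]$. A \emph{fraction of degree $i$} is a rational section of $\cO_\cH(i)$, that is, a quotient of forms with degree difference $i$, restricted to $\cH$. A fraction without poles is the restriction of a form. For rational functions the next lemma belongs to the classical theory of linear series on plane curves, see \cite{GR}. The proof is the vector bundle argument of Reider and Lazarsfeld \cite{Laz}.

\begin{lemma}\label{lem:frac}
Let $0<N\le 2n$, and let $\rho\ne0$ be a fraction of degree $n-N$ whose pole divisor $D$ has degree less than $N^2/4$. Then $\rho=A/B$ for coprime forms $A,B$ such that $m=\deg B$ satisfies
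$$m<N/2,\qquad m(N-m)\le\deg D.$$
If $\Psi$ is a form of degree less than $N-m$ and $\Psi\rho$ has no poles, then $B$ divides $\Psi$.
\end{lemma}
\begin{proof}
Let $\cE$ be the kernel of the surjection
$$\cO_{\mathbb P^2}\oplus\cO_{\mathbb P^2}(n-N)\to\cO_\cH(n-N)(D),\qquad (B,A)\mapsto B\rho-A.$$
It is locally free of rank two with determinant $\cO(-N)$. The Euler characteristic of $\cE(i)$ is
$$\tfrac12(i+1)(i+2)+\tfrac12(i-N+1)(i-N+2)-\deg D.$$
For $i=\lfloor(N-1)/2\rfloor$ this is at least $N^2/4-\deg D>0$. By Serre duality $\cE(i)$ or $\cE(N-i-3)$ has a nonzero section, and $N-i-3<i$. This gives forms $A,B$, not both zero, with $B\rho=A$ and $\deg B<N/2$. Both degrees are less than $n$, so neither form vanishes on $\cH$. We cancel their common factors. By B\'ezout's theorem the common part of their divisors on $\cH$ then has degree at most $m(m+n-N)$. Hence $\deg D\ge mn-m(m+n-N)=m(N-m)$.

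If $\Psi\rho$ is the restriction of a form $\Psi_1$, then $\Psi A-\Psi_1B$ vanishes on $\cH$ and has degree less than $n$. So it is zero, and $B\mid\Psi$.
\end{proof}

The Riemann--Hurwitz formula gives $[K(\cH):K(u)]\le 3n(n-3)/18<n^2/6$. By Lemma \ref{lem:frac} with $N=n$, we have $u=a/b$ for coprime forms of a degree $k<n/2$ with $k(n-k)<n^2/6$. In particular
$$1\le k<n/4.$$
The cube of $yb^4$ is $F(a,b)$, so $yb^4$ has no poles and is the restriction of a form $c$ of degree $4k$. Define the form $L$ of degree $12k-n$ by
$$c^3-F(a,b)=hL.$$
Further put
$$\xi=\nabla a\times\nabla b,\qquad \omega=x\times\xi=k(b\nabla a-a\nabla b),\qquad W=\xi\cdot X,\qquad r=W/c^2.$$
We view $r$ as a fraction of degree $n-6k-3$.

For $P\in\cH$, let $d_P$ be the different exponent of $P$ over $K(u,y)$, and let $\ell_P$ be the intersection number of $a=0$ and $b=0$ at $P$. Thus $\sum_P\ell_P\le k^2$. We also write
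$$\beta_P=\min\{v_P(a),v_P(b)\},\quad \gamma_P=v_P(c),\quad \chi_P=-v_P(r),\quad v_P(\omega)=\min_i v_P(\omega_i).$$
We drop the index $P$ when the point is fixed. For local computations at $P$ we set a nonvanishing coordinate, say $x_0$, equal to $1$, and we choose a general affine linear function $t$ vanishing at $P$. Every form $\Psi$ then has an expansion
$$\Psi=\Psi^{(0)}+\Psi^{(1)}h+\Psi^{(2)}h^2+\cdots,\qquad \Psi^{(i)}\in K[[t]],$$
with $\ord\Psi^{(0)}=v_P(\Psi)$. The coefficients $F^{(i)}$ of $F(a,b)$ satisfy $\ord F^{(i)}\ge(12-i)\beta$, and
\begin{equation}\label{eq:L}
L^{(0)}=3(c^{(0)})^2c^{(1)}-F^{(1)},\qquad L^{(1)}=3c^{(0)}\bigl(c^{(0)}c^{(2)}+(c^{(1)})^2\bigr)-F^{(2)}.
\end{equation}

\begin{lemma}\label{lem:local}
The following hold at every $P\in\cH$.
\begin{itemize}
\item[(a)] $\chi=6\beta-d$ and $4\beta\le\gamma\le4\beta+d+1$. In particular $r\neq 0$.
\item[(b)] $\ell\ge\min\{2\beta,v_P(\omega)\}\ge\beta$.
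\item[(c)] If $\chi>0$, then $\gamma+\chi\le11\beta$. Moreover $\ord L^{(0)}\ge2\theta$ and $\ord L^{(1)}\ge\theta$, where $\theta=\min\{\gamma,\chi\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $x'=dx/dt$ along $\cH$. Then $x\times x'$ is a unit times $X$, and $kb^2\,du/dt=\omega\cdot x'=-\xi\cdot(x\times x')$. So $v_P(W)=v_P(b^2du)$ and $v_P(r)=v_P(du/y^2)-6v_P(b)$. In $K(u,y)$ the divisor of $du/y^2$ is six times the pole divisor of $u$. Hence $v_P(du/y^2)=d+6(v_P(b)-\beta)$, which gives the formula for $\chi$.

The form $F(a,b)$ is a product of twelve pairwise independent linear combinations of $a$ and $b$. At least eleven of them have valuation $\beta$. The last one has valuation $\beta$ or $\beta+3j$, where $j\le d+1$ is the ramification index of $P$ over $K(u,y)$. This gives the bounds for $\gamma$.

(b) Put $s=\min\{2\beta,v_P(\omega)\}$. Clearly $s\ge\beta$. By symmetry assume $v_P(b)=\beta$. The coefficient of $dh$ in $b\,da-a\,db$ lies in the ideal of the $\omega_i$, so $\ord(b^{(0)}a^{(1)}-a^{(0)}b^{(1)})\ge s$. Hence $a-(a^{(0)}/b^{(0)})b$ lies in $(t^{s-\beta}h,h^2)$, and $(a,b)\subseteq(b,t^{s-\beta}h,h^2)$. As $s-\beta\le\beta$, the quotient by the last ideal is the $K[[t]]$-module with generators $1,h$ and relations $b^{(0)}+b^{(1)}h$ and $t^{s-\beta}h$. Its length is $s$.

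(c) Here $\beta\ge1$, so (a) gives $2\theta\le\gamma+\chi\le10\beta+1\le11\beta$. Now use \eqref{eq:L}.
\end{proof}

The pole divisor of $r$ has degree at most $6\sum\beta_P\le6k^2$. So Lemma \ref{lem:frac} applies with $N=6k+3$. From now on we fix the resulting representation
$$r=A/B,\qquad m=\deg B.$$
We have $m(6k+3-m)\le6k^2$, $m<N/2$ and $\deg A\ge0$. It follows that
\begin{equation}\label{eq:m}
m<4k/3,\qquad n\ge6k+3-m.
\end{equation}
Put $\kappa=6k^2-m(6k-m)$. Then
\begin{equation}\label{eq:kappa}
0\le\sum_{\chi_P>0}d_P\le\sum_{\chi_P>0}(6\ell_P-\chi_P)\le\kappa-3m,\qquad (4k-m)(2k-m)=2k^2+\kappa.
\end{equation}

We now use that the partial derivatives $\partial_iX$ vanish. Differentiating a relation among $p$-th powers is a familiar device from the theory of lacunary polynomials \cite{Redei}. Define a form $T$ and a vector $\eta$ by
$$BW-Ac^2=hT,\qquad \eta=B\xi-Tx.$$
The entries of $\eta$ have degree $m+2k-2$, and $\eta\cdot X=Ac^2$.

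\begin{lemma}\label{lem:identity}
If $m=0$, then $\eta\times\partial_i\eta=0$ for all $i$. In general, there are forms $\alpha_i$ and $e_i$ with $\deg\alpha_i\le 2m-2k-7$ such that
\begin{equation}\label{eq:key}
\omega\cdot\partial_i\eta=B\,\omega\cdot\partial_i\xi-T\omega_i=h\alpha_i+ce_i.
\end{equation}
\end{lemma}
\begin{proof}
Both $X\cdot\eta$ and $X\cdot\partial_i\eta=\partial_i(Ac^2)$ are divisible by $c$. Hence so is
$$X\times(\eta\times\partial_i\eta)=(X\cdot\partial_i\eta)\eta-(X\cdot\eta)\partial_i\eta.$$
The quotient is orthogonal to $X$. Since the Koszul complex of $x_0^p,x_1^p,x_2^p$ is exact, the quotient equals $X\times Z_i$ for a vector of forms $Z_i$. Using exactness again, we find a form $\lambda_i$ with
$$\eta\times\partial_i\eta=\lambda_iX+cZ_i,\qquad \deg\lambda_i=2m+4k-4-n,\quad\deg Z_i=2m-5.$$
For $m=0$ both degrees are negative, which proves the first claim.

Put $z_i=x\cdot Z_i$. Since $x\times\eta=B\omega$, the scalar product with $x$ gives
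\begin{equation}\label{eq:dot}
B\,\omega\cdot\partial_i\eta=h\lambda_i+cz_i.
\end{equation}
On $\cH$ we have $X\times\omega=Wx$. In the local ring of $\cH$ at a point $P$, the vector $\omega$ is thus a multiple of $X$ modulo $W$, and therefore $\omega\cdot\partial_i\eta\in(c,W)$. By \eqref{eq:dot} we have $z_ir=A(\omega\cdot\partial_i\eta)/c$ on $\cH$, so
$$v_P(z_ir)\ge\min\{0,v_P(W/c)\}=\min\{0,\gamma-\chi\}\ge-2\beta.$$
Hence $a^2z_ir$ and $b^2z_ir$ have no poles. The forms $a^2z_i$ and $b^2z_i$ have degree $2k+2m-4$, which is less than $6k+3-m$ by \eqref{eq:m}. By Lemma \ref{lem:frac} they are divisible by $B$. So $B\mid z_i$, and then $B\mid\lambda_i$ by \eqref{eq:dot}. Take $\alpha_i=\lambda_i/B$ and $e_i=z_i/B$. The degree bound follows from \eqref{eq:m}, and the first equality in \eqref{eq:key} from $\omega\cdot x=\omega\cdot\xi=0$.
\end{proof}

Our next goal is to prove that $m=0$. Let $\Delta$ be an irreducible factor of $B$, of degree $\delta$. By a \emph{branch} we mean a point $Q$ of the normalization of such a curve $\Delta=0$. Put
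$$\pi_Q=v_Q(h)-v_Q(A),\qquad s_Q=\pi_Q-v_Q(c).$$
Call $Q$ \emph{polar} if $\pi_Q>0$, and \emph{deep} if $s_Q>0$. Below, sums over polar or deep branches run over the branches of the given $\Delta$ unless stated otherwise. B\'ezout's theorem gives
\begin{equation}\label{eq:bez}
\sum_{Q\text{ polar}}\pi_Q\ge\delta(6k+3-m),\qquad\text{and}\qquad \sum_{Q\text{ deep}}s_Q\ge\delta(2k+3-m)\quad\text{if }\Delta\nmid c.
\end{equation}
The center $P$ of a polar branch $Q$ lies on $\cH$. With $\nu=v_Q(t)$, the expansion at $P$ shows that every form $\Psi$ satisfies
\begin{equation}\label{eq:compare}
\min\{v_Q(\Psi),v_Q(h)\}=\min\{\nu\, v_P(\Psi),v_Q(h)\}.
\end{equation}

\begin{lemma}\label{lem:branch}
Let $P$ be the center of a polar branch. Consider the polar branches at $P$ of all irreducible factors of $B$.
\begin{itemize}
\item[(a)] The sum of their numbers $\pi_Q$ is at most $\chi$. In particular $\chi>0$ and $\beta\ge1$.
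\item[(b)] At most one of them is deep. For a deep branch $Q$ we have $\nu=1$ and
$$\pi_Q=\gamma+s_Q,\qquad v_Q(T)=\gamma-s_Q,\qquad s_Q\le\min\{2\beta,v_P(\omega)\}\le\ell.$$
\end{itemize}
\end{lemma}
\begin{proof}
(a) The sum of the $v_Q(h)$ is at most $v_P(B)$. Also $v_Q(A)\ge v_P(A)$ for each of these branches, by \eqref{eq:compare}.

(b) If $Q$ is deep, then $v_Q(c)<v_Q(h)$, so $\pi_Q>v_Q(c)=\nu\gamma\ge4\nu\beta$. Since $\chi\le6\beta$, part (a) shows that $Q$ is unique, that $\nu=1$ and that $s_Q\le2\beta$. On $\Delta$ we have
\begin{equation}\label{eq:onDelta}
hT=-Ac^2,\qquad -T\omega_i=h\alpha_i+ce_i.
\end{equation}
The first equation gives $v_Q(T)=\gamma-s_Q$, and then the second gives $v_Q(\omega_i)\ge s_Q$. Now apply \eqref{eq:compare} and Lemma \ref{lem:local}(b).
\end{proof}

\begin{lemma}\label{lem:estimates}
Let $\Delta$ be an irreducible factor of $B$ of degree $\delta$.
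\begin{itemize}
\item[(a)] If $\Delta\nmid L$, then $\sum_{Q\text{ deep}}s_Q\ge\frac32\delta(2k+3-m)$.
\item[(b)] If $\delta=1$, then $\Delta$ is a tangent line of $\cH$.
\item[(c)] If $\delta\ge2$, then $\sum_{Q\text{ deep}}(\beta_P-1)\le\frac12\delta(3\delta+m-4k-9)$, where $P$ is the center of $Q$. In particular $\delta>(4k-m)/3>8k/9$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For a polar branch, Lemmas \ref{lem:local}(c) and \ref{lem:branch}(a) and \eqref{eq:compare} give
$$v_Q(L)\ge2\min\{\nu\gamma,\nu\chi,v_Q(h)\}\ge2\min\{\pi_Q,v_Q(c)\}.$$
Since $\deg L\le 6k-3+m$, we get
$$\delta(6k-3+m)\ge2\sum_{Q\text{ polar}}\pi_Q-2\sum_{Q\text{ deep}}s_Q.$$
Now use \eqref{eq:bez}.

(b) One of $a,b$ is not divisible by $\Delta$. By \eqref{eq:compare} it has valuation at least $1$ at a polar branch, and at least $\beta_P$ at a deep one. So the number $M$ of polar branches satisfies
\begin{equation}\label{eq:M}
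M+\sum_{Q\text{ deep}}(\beta_P-1)\le k\delta.
\end{equation}
For a line that is nowhere tangent to $\cH$ all $\pi_Q\le1$. Then \eqref{eq:bez} gives $6k+3-m\le k$, contrary to \eqref{eq:m}.

(c) Let $j_2(Q)$ be the largest valuation of a linear form at $Q$. Since $2\le\delta<p$, the system of lines on $\Delta$ is classical. Its ramification divisor has weight at least $j_2(Q)-2$ at $Q$, and degree $3(2g_\Delta-2)+3\delta\le3\delta(\delta-2)$, where $g_\Delta$ is the genus \cite[Section 1]{SV}. Let $Q$ be polar with center $P$, and let $\Lambda$ be the tangent line of $\cH$ at $P$. We have $v_Q(\Lambda)\le\delta<p\le v_P(\Lambda)$. So \eqref{eq:compare} gives $\pi_Q\le v_Q(h)\le v_Q(\Lambda)\le j_2(Q)$. Therefore
$$\delta(6k+3-m)-2M\le3\delta(\delta-2).$$
Combining this with \eqref{eq:M} proves the claim.
\end{proof}

\begin{lemma}\label{lem:nonlinear}
Every irreducible factor of $B$ is linear.
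\end{lemma}
\begin{proof}
Suppose that $\Delta$ has degree $\delta\ge2$. Then $(4k-m)/3<\delta\le m$. So $m>k$, and hence $\kappa<k^2$. By \eqref{eq:kappa},
\begin{equation}\label{eq:big}
\delta(2k-m)>\tfrac13(2k^2+\kappa)>\kappa.
\end{equation}
There are three cases.

\medskip\noindent
{\bf Case 1: $\Delta\nmid L$.} Lemmas \ref{lem:branch}(b) and \ref{lem:estimates}(a) give the contradiction
$$k^2\ge\sum_{Q\text{ deep}}s_Q\ge\tfrac32\delta(2k-m)>k^2+\kappa/2.$$

\medskip\noindent
{\bf Case 2: $\Delta\mid L$ and $\Delta\mid c$.} Then $\Delta$ divides one of the twelve factors of $F(a,b)$. Let $P$ be the center of a polar branch of $\Delta$, and let $\pi_P$ be the sum of the $\pi_Q$ over all polar branches of $\Delta$ at $P$. By the proof of Lemma \ref{lem:local}(a),
$$\pi_P\le v_P(\Delta)\le\beta+3(d+1).$$
If $d<\beta$, this gives $\pi_P\le4\beta$. If $d\ge\beta$, then $\pi_P\le6\beta-d\le4\beta+d$. In both cases $\pi_P\le4\min\{\beta,v_P(\Delta)\}+d$. These minima add up to at most $k\delta$, because $\Delta$ is coprime to $a$ or to $b$. So \eqref{eq:bez} and \eqref{eq:kappa} give $\delta(2k+3-m)\le\kappa$, contrary to \eqref{eq:big}.

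\medskip\noindent
{\bf Case 3: $\Delta\mid L$ and $\Delta\nmid c$.} We first show that all $\alpha_i$ vanish. Let $Q$ be a deep branch of $\Delta$ with center $P$. Put $s=s_Q$ and $\mathfrak a=(t^s,h)$. We have $v_Q(h)\ge\gamma+s$ and $\ord L^{(1)}\ge\gamma$. As $L$ vanishes along $Q$, it follows that $\ord L^{(0)}\ge2\gamma+s$. Also $\ord F^{(1)}\ge11\beta\ge\gamma+\chi\ge2\gamma+s$. So \eqref{eq:L} gives $\ord c^{(1)}\ge s$. Since $\gamma\ge2s$, we obtain $c\in\mathfrak a^2$.

By Lemma \ref{lem:branch} and \eqref{eq:compare}, the forms $B$, $T$ and all $\omega_j$ lie in $\mathfrak a$. Hence \eqref{eq:key} gives $h\alpha_i\in\mathfrak a^2$. So $\alpha_i\in\mathfrak a$ and $v_Q(\alpha_i)\ge s_Q$. By \eqref{eq:m} we have $\deg\alpha_i<2k/3<2k+3-m$, so \eqref{eq:bez} forces $\Delta\mid\alpha_i$. As $\delta>8k/9$, we conclude that $\alpha_i=0$.

Next we find a deep branch of a very special kind. For a deep branch $Q$ with center $P$, put
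$$\epsilon_Q=s_Q-(\beta-1)-(6\ell-\chi)=1-(\ell-s_Q)-5(\ell-\beta)-d.$$
This integer is at most $1$, with equality only if $s_Q=\ell=\beta$ and $d=0$. By \eqref{eq:bez}, Lemma \ref{lem:estimates}(c) and \eqref{eq:kappa},
$$\sum_{Q\text{ deep}}\epsilon_Q>\tfrac12\delta(8k-3m-3\delta)-\kappa+3m.$$
The first term on the right is concave in $\delta$. At $\delta=(4k-m)/3$ it equals $(2k^2+\kappa)/3$, and at $\delta=m$ it equals $\kappa+2(m-k)(3k-2m)$. Both values exceed $\kappa$. So more than $3m$ deep branches have $\epsilon_Q=1$, and their centers are distinct. The form $B/\Delta$ has degree less than $4k/9$. By Lemma \ref{lem:estimates} it is a product of tangent lines, and so it vanishes at no more than $2m$ points of $\cH$. We can therefore fix a deep branch $Q$ with $\epsilon_Q=1$ whose center $P$ is not a zero of $B/\Delta$.

Since $\ell=\beta$, Lemma \ref{lem:local}(b) gives an index $i$ with $v_P(\omega_i)=\beta$, and thus $v_Q(\omega_i)=s_Q$. By \eqref{eq:onDelta} we have
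$$he_i=Ac\,\omega_i\qquad\text{on }\Delta.$$
Taking valuations at $Q$ shows that $e_i(P)\neq0$. As $\omega_i(P)=0$, the same equation then shows that every branch of $\Delta$ at $P$ is deep. So $Q$ is the only one, and $\chi=\pi_Q$. This reads $6\beta=\gamma+\beta\le5\beta+1$. Therefore
$$\beta=\ell=1,\qquad\gamma=5,\qquad v_Q(h)\ge6.$$

Finally we compute $v_Q(L)$. Work in the chart $x_0=1$ and let $\mathfrak m$ be the maximal ideal of $P$ in the plane. Since $\ell=1$, we have $\mathfrak m=(a,b)=(\omega_1,\omega_2)$. Put $\tilde\xi=\xi-\xi_0x=(0,\omega_2,-\omega_1)$ and $\partial=\omega_2\partial_1-\omega_1\partial_2$. The vector $\eta-B\tilde\xi$ is a multiple of $x$, and $\omega$ is orthogonal to $x$ and to $\partial x=\tilde\xi$. So \eqref{eq:key} gives
\begin{align*}
c\,(e_1\omega_2-e_2\omega_1)&=\omega\cdot\partial\eta=B\,\omega\cdot\partial\tilde\xi=-B\,\tilde\xi\cdot\partial\omega\\
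&=-kB\sum_{j,l=1}^2\tilde\xi_j\tilde\xi_l\,(b\,\partial_j\partial_la-a\,\partial_j\partial_lb)\in\mathfrak m^4.
\end{align*}
Euler's formula and $\omega\cdot\eta=0$ turn \eqref{eq:key} into $\sum x_je_j=0$. As $e_i(P)\ne0$, the forms $e_1$ and $e_2$ do not both vanish at $P$. Hence $e_1\omega_2-e_2\omega_1\notin\mathfrak m^2$, and $c\in\mathfrak m^3$. Thus $\ord c^{(0)}=5$ and $\ord c^{(1)}\ge2$.

Eleven factors of $F(a,b)$ have valuation $1$ at $P$. The last one has valuation $4$ and is not in $\mathfrak m^2$, so its coefficient of $h$ is a unit. Hence $\ord F^{(1)}=11$. Now \eqref{eq:L} gives $\ord L^{(0)}=11$ and $\ord L^{(1)}\ge9$. Since $v_Q(h)\ge6$, we get $v_Q(L)=11$. This contradicts $\Delta\mid L$.
\end{proof}

\begin{lemma}\label{lem:m0}
We have $m=0$.
\end{lemma}
\begin{proof}
Suppose that $m>0$. By the last two lemmas $B$ is a product of tangent lines. Let $\Delta$ be one of them, $P$ its point of tangency, and $Q$ its branch at $P$. Then
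$$\chi\ge\pi_Q\ge p-\deg A=6k+2-m.$$
Also $\beta\le k$, by \eqref{eq:compare} applied to whichever of $a,b$ is not divisible by $\Delta$. If $\Delta^2\mid B$, we would get $\chi\ge p+\pi_Q>6k\ge 6\beta$. So the $m$ lines, and their points of tangency, are distinct. Since $\sum\ell_P\le k^2$, it suffices to show that $m\ell>k^2$ at each of these points.

\medskip\noindent
{\bf Case 1: $\Delta\nmid L$.} At all other branches of $\Delta$ the form $h$ has valuation at most $1$, so they are not deep. Lemma \ref{lem:estimates}(a) gives $\frac32(2k-m)<s_Q\le2\beta\le2k$. Thus $2k/3<m<4k/3$, and
$$m\ell\ge ms_Q>\tfrac32m(2k-m)>\tfrac43k^2.$$

\medskip\noindent
{\bf Case 2: $\Delta\mid L$.} Then $c^3=F(a,b)$ holds on the line. A rational function field has no subfield of genus $10$, so $a:b$ is constant on the line. Hence $\Delta$ divides a nonzero linear combination of $a$ and $b$. The ramification index of $P$ over $K(u)$ is therefore at least $p-\beta$, and $d\ge(p-\beta)/3-1$. From $6k+2-m\le6\beta-d$ and \eqref{eq:m} we get $19\beta>24k-4m$. With $\beta\le k$ this gives $m>5k/4$, and with $m<4k/3$ it gives $\beta>56k/57$. So $m\ell\ge m\beta>k^2$.
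\end{proof}

\begin{theorem}\label{thm:structure}
Let $u,y\in K(\cH)$ satisfy \eqref{eq:hyp}. Then $3\mid p+1$, and there are generators $w,z$ of $K(\cH)$ with $z^{p+1}=w^p-w$ such that
$$u\in K(w),\qquad K(w,y)=K\bigl(w,z^{(p+1)/3}\bigr).$$
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:identity} and \ref{lem:m0} we have $\eta\times\partial_i\eta=0$ for all $i$. Also $\eta\neq0$, since $\eta\cdot X=Ac^2$. So the ratios of the entries of $\eta$ are $p$-th powers. They are constant, because the entries have degree $2k-2<p$. Hence $\eta$ is a multiple of a constant vector $O\neq0$, and $O\cdot\omega=0$. This says that $b\,\partial_Oa=a\,\partial_Ob$ for the derivative $\partial_O$ in the direction $O$. As $a$ and $b$ are coprime, $\partial_Oa=\partial_Ob=0$. As $k<p$, they are polynomials in two linear forms vanishing at $O$. Thus $u\in K(w)$, where $w$ is the projection of $\cH$ from the point $O$.

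The extension $K(w,y)/K(w)$ is cyclic of degree $3$, since $K(u,y)$ is not rational. The degree $[K(\cH):K(w)]$ is $p$ if $O\in\cH$, and $p+1$ otherwise. So $O\notin\cH$ and $3\mid p+1$. Each branch point of $K(w,y)/K(w)$ gives a line through $O$ all of whose intersection multiplicities with $\cH$ are divisible by $3$. Such a line is the tangent at an $\F_{p^2}$-rational point. There are at least two of them, so $O$ is $\F_{p^2}$-rational.

The group $\mathrm{PGU}(3,p)$ is transitive on the rational points outside $\cH$, so we may take $O=(0:0:1)$. Then $K(\cH)=K(w,z)$ with $z^{n}+w^{n}+1=0$. A M\"obius transformation takes the roots of $w^n+1$ to $\mathbb P^1(\F_p)$, so after changing generators we have $z^n=w^p-w$. The cyclic extension $K(w,z)/K(w)$ has only one subextension of degree $3$.
\end{proof}

\section{Not a subfield of the Hermitian function field}

For $p=11$ we have $f(u)=u^{11}-u$, and $E$ is a subfield of $H_{11}$. We show that this is the only exception. Together with Lemma \ref{lem:genus} and Theorem \ref{thm:max}, this proves Theorem \ref{main}.

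\begin{theorem}
For $p>11$, the function field $K(\cC)$ is not isomorphic to a subfield of $K(\cH)$.
\end{theorem}
\begin{proof}
Suppose that nonconstant $u,y\in K(\cH)$ satisfy $y^3=f(u)$. If $u$ is a $p$-th power, then so is $y$, and their $p$-th roots satisfy the same equation. So we may assume $du\ne0$ and apply Theorem \ref{thm:structure} to the form $F$ of degree $12$ with $F(u,1)=f(u)$.

Write $u=a/b$ with coprime $a,b\in K[w]$, and let $k=[K(w):K(u)]$. The field $K(w,y)$ has genus $p-1$ and degree $k$ over $K(u,y)$. The Riemann--Hurwitz formula gives
$$9k\le p-2.$$
By Kummer theory, $F(a,b)$ is the cube of a polynomial times the first or second power of $w^p-w$. Since $12k<2p$, it is the first power:
\begin{equation}\label{eq:kummer}
f(u)\,b^{12}=F(a,b)=(w^p-w)\,v^3,\qquad v\in K[w].
\end{equation}
The degree of this polynomial is not divisible by $3$, so it is less than $12k$. Hence $u(\infty)$ is a root of $f$ or is $\infty$.

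The polynomials $f(u)$ and $1+7u^5$ have no common root, and
\begin{equation}\label{eq:ode}
(1+7u^5)f''(u)-110u^4f'(u)=-440u^3f(u).
\end{equation}
Writing primes on $u,a,b,v$ for derivatives with respect to $w$, put
$$\psi=\frac{u''}{u'}+24\frac{b'}{b}-6\frac{v'}{v}+\frac{110u^4u'}{1+7u^5}.$$
This is a linear combination of logarithmic derivatives, so it has only simple poles and vanishes at infinity. A root of $v$ is a multiple root of one of the factors of $F(a,b)$, and therefore a root of $a'b-ab'$. Hence
$$\Pi=\psi\cdot b\,(b^5+7a^5)(a'b-ab')$$
is a polynomial of degree less than $8k$.

We claim that $b\,\Pi$ vanishes at every $\lambda\in\F_p$. We may assume $b(\lambda)\neq0$. By \eqref{eq:kummer}, the order of $f(u)$ at $\lambda$ is congruent to $1$ modulo $3$. If it is at least $4$, then $a'b-ab'$ has a multiple root at $\lambda$, so $\Pi(\lambda)=0$. If it is $1$, then $u'(\lambda)v(\lambda)\neq0$. The second derivative of $f(u)b^{12}/v^3=w^p-w$ is zero, and evaluating it at $\lambda$ gives
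$$\frac{f''(u)}{f'(u)}u'+\frac{u''}{u'}+24\frac{b'}b-6\frac{v'}v=0\qquad\text{at }\lambda.$$
By \eqref{eq:ode} this says $\psi(\lambda)=0$, and the claim follows. Since $\deg(b\,\Pi)<9k<p$, we conclude that $\psi=0$.

Now let $\lambda\in K$ be a root of $b^5+7a^5$ of multiplicity $j$. Then $j\le k<p$, the function $u'$ has order $j-1$ at $\lambda$, and $b(\lambda)v(\lambda)\ne0$. The residue of $\psi$ at $\lambda$ is thus $j-1+22j/7$. It must vanish, and as $p>11$ this excludes $j=1$. So all roots of $b^5+7a^5$ are multiple. This polynomial has degree $5k$, by what we know about $u(\infty)$. It follows that the nonzero polynomial $a'b-ab'$ has at least $5k/2$ roots, counted with multiplicity. But its degree is at most $2k-2$.
\end{proof}

\section{The automorphism group}

We finish by showing that the group $\Gamma$ of Section 2 contains all automorphisms.

\begin{theorem}
For $p>11$, the automorphism group of $K(\cC)$ over $K$ is $\Gamma\cong C_3\times A_5$. Its order is $180=20(g-1)$.
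\end{theorem}
\begin{proof}
By Castelnuovo's inequality, a function field with two rational subfields of index $3$ has genus at most $4$. So every automorphism preserves $K(u)$, and the automorphism group modulo $\langle\tau\rangle$ is a subgroup of $\mathrm{PGL}(2,K)$ containing $A_5$. It acts faithfully on the twelve branch points, so its order is prime to $p$. Such a group is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$. Hence it equals $A_5$.
\end{proof}

For comparison, the function field of \cite{BMN} has $12(g-1)$ automorphisms, and by \cite{BMT} no example can have more than $84(g-1)$.

\begin{remark}\label{rem:open}
We expect that for every prime $p\ge11$ some $\F_{p^2}$-maximal function field is not a subfield of $H_p$. We have not been able to prove this. Our method starts from a function of degree less than $(p+1)^2/4$ on $\cH$. For large $p$, the Riemann--Hurwitz formula guarantees such a function only if the subfield has gonality at most $(g-1)/2$. This rules out genus $2$ and $3$, where maximal function fields exist for all large $p$.
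\end{remark}

\begin{thebibliography}{99}

\bibitem{BMT} D.~Bartoli, M.~Montanucci and F.~Torres, \emph{$\F_{p^2}$-maximal curves with many automorphisms are Galois-covered by the Hermitian curve}, Adv. Geom. 21 (2021), 325--336.

\bibitem{BMN} P.~Beelen, M.~Montanucci and J.~Niemann, \emph{A maximal function field of genus 17 over $\F_{11^2}$}, arXiv:2609.11679.

\bibitem{GK} M.~Giulietti and G.~Korchm\'aros, \emph{A new family of maximal curves over a finite field}, Math. Ann. 343 (2009), 229--245.

\bibitem{GR} S.~Greco and G.~Raciti, \emph{The L\"uroth semigroup of plane algebraic curves}, Pacific J. Math. 151 (1991), 43--56.

\bibitem{HKT} J.~W.~P.~Hirschfeld, G.~Korchm\'aros and F.~Torres, \emph{Algebraic curves over a finite field}, Princeton University Press, 2008.

\bibitem{HMW} X.~Hu, L.~Ma and Y.~Wang, \emph{New families of maximal curves not covered by the Hermitian curve and their cyclic automorphism groups}, arXiv:2611.11298.

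\bibitem{Klein} F.~Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade}, Teubner, 1884.

\bibitem{Lachaud} G.~Lachaud, \emph{Sommes d'Eisenstein et nombre de points de certaines courbes alg\'ebriques sur les corps finis}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 729--732.

\bibitem{Laz} R.~Lazarsfeld, \emph{Lectures on linear series}, in: Complex algebraic geometry, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997.

\bibitem{MW1} L.~Ma and Y.~Wang, \emph{New maximal elements among maximal curves}, arXiv:2609.19546.

\bibitem{MW2} L.~Ma and Y.~Wang, \emph{Maximal curves of large genus or with many automorphisms}, arXiv:2612.22937.

\bibitem{OS} A.~Obus and T.~Shaska, \emph{Superelliptic curves with many automorphisms and CM Jacobians}, Math. Comp. 90 (2021), arXiv:2006.12685.

\bibitem{Redei} L.~R\'edei, \emph{Lacunary polynomials over finite fields}, North-Holland, 1973.

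\bibitem{SV} K.-O.~St\"ohr and J.~F.~Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. 52 (1986), 1--19.

\bibitem{Streit} M.~Streit, \emph{Period matrices and representation theory}, Abh. Math. Sem. Univ. Hamburg 71 (2001), 279--290.

\end{thebibliography}

\end{document}
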